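\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\DeclareMathOperator{\G}{\mathsf{G}}
\DeclareMathOperator{\Gl}{\mathsf{GL}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hx}{\widehat{dx}}
\newcommand{\hy}{\widehat{dy}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
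\newtheorem{remark}[lemma]{Remark}

\title[Almost closed $\mathrm{Spin}(7)$-structures]{Compact 8-manifolds admitting almost closed $\mathbf{Spin(7)}$-structures but no torsion-free ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many compact, simply connected 8-manifolds, each of which carries $\Spin(7)$-structures arbitrarily $C^0$-close to closed 4-forms, and none of which admits a torsion-free $\Spin(7)$-structure. Thus Joyce's existence theorem has no purely $C^0$ version, even with a constant depending on the manifold. The same holds for $\G_2$-structures, on 7-manifolds with fundamental group $\Z^3$. We also obtain such almost closed structures on infinitely many simply connected 7-manifolds, and on infinitely many simply connected 8-manifolds with $\hat A=1$. In contrast, they do not exist on any compact, simply connected, homogeneous 8-manifold.
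\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A $\Spin(7)$-structure on an 8-manifold $M$ is given by an {\it admissible} 4-form $\Phi$, that is, one which is linearly equivalent at each point to the Cayley form. It determines a metric $g_\Phi$ and an orientation. By a theorem of Fern\'andez \cite{Fer}, the structure is torsion-free precisely when $d\Phi=0$, and then $g_\Phi$ is Ricci-flat with holonomy in $\Spin(7)$.

Symmetry does not produce interesting compact solutions of this equation, since homogeneous Ricci-flat metrics are flat \cite{AK}. In particular, the invariant $\Spin(7)$-structures on the simply connected spaces classified by Alekseevsky, Chrysikos, Fino and Raffero \cite{ACFR} all have torsion. The standard route to compact examples is the perturbation method of Joyce \cite{Joy8,JoyB}. It starts from an admissible form $\Phi$ and a closed form $\Omega$ whose difference is small, and it deforms $\Phi$ to a torsion-free structure. Joyce's hypotheses involve a derivative of $\Omega-\Phi$, together with bounds on the curvature and the injectivity radius \cite[Thm.~13.6.1]{JoyB}. It is natural to ask whether uniform smallness of $\Omega-\Phi$ alone already forces a torsion-free structure to exist.

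We say that a compact 8-manifold $M$ {\it admits almost closed $\Spin(7)$-structures} if, for every $\varepsilon>0$, there are a smooth admissible form $\Phi$ and a smooth 4-form $\Omega$ such that
\begin{equation}\label{ac8}
d\Omega=0,\qquad |\Omega-\Phi|_{g_\Phi}<\varepsilon\quad\text{at every point of }M .
\end{equation}
Similarly, a compact 7-manifold {\it admits almost torsion-free $\G_2$-structures} if, for every $\varepsilon>0$, it carries a $\G_2$-structure $\varphi$ and a 4-form $\psi$ such that
\begin{equation}\label{ac7}
d\varphi=0,\qquad d\psi=0,\qquad |\psi-\star_\varphi\varphi|_{g_\varphi}<\varepsilon .
\end{equation}
Both conditions are scale invariant. The second is the $C^0$ part of the hypotheses of \cite[Thm.~11.6.1]{JoyB}. For small $\varepsilon$, the first implies that $\Omega$ tames $\Phi$ in the sense of Donaldson and Segal \cite{DS}. In dimension four, Donaldson \cite{Don} asked the related question whether a definite triple of closed 2-forms on a compact manifold forces the existence of a hyperk\"ahler structure.

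The purpose of this article is to show that neither condition implies the existence of a torsion-free structure, and that each holds on infinitely many manifolds.

\begin{thm}\label{MainA}
For every integer $k\geq1$ there are compact, simply connected 8-manifolds of the following two kinds which admit almost closed $\Spin(7)$-structures:
\begin{enumerate}[a)]
\item a manifold with $\hat A=4$, $b_2=43$ and $b_3=2k-1$;
\item a manifold with $\hat A=1$, $b_2=11$ and $b_3=2k+15$.
\end{enumerate}
The manifolds in a) have no metric of non-negative scalar curvature. In particular, they admit no torsion-free $\Spin(7)$-structure.
\end{thm}

\begin{thm}\label{MainB}
For every integer $k\geq1$ there are compact 7-manifolds of the following two kinds which admit almost torsion-free $\G_2$-structures:
\begin{enumerate}[a)]
\item a manifold with $\pi_1=\Z^3$, $b_2=24$ and $b_3=2k+66$;
\item a simply connected manifold with $b_2=11$ and $b_3=2k+42$.
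\end{enumerate}
The manifolds in a) have no metric of non-negative scalar curvature. In particular, they admit no torsion-free $\G_2$-structure.
\end{thm}

In both theorems the manifold is fixed while $\varepsilon$ tends to zero. Compact manifolds with closed but no torsion-free $\G_2$-structures have been known since \cite{Fer2}. To our knowledge, no such examples satisfying \eqref{ac8} or \eqref{ac7} for arbitrarily small $\varepsilon$ were known, even allowing the manifold to depend on $\varepsilon$.

The manifolds in the two parts b) have the fundamental group and, in dimension eight, the $\hat A$-genus required for full holonomy. We do not decide whether they carry torsion-free structures. Whether compact manifolds with exceptional holonomy fall into finitely many topological types is a well-known problem (cf.~\cite{AD}). The two parts b) show that finiteness cannot follow from any constraint which remains valid under \eqref{ac8} or \eqref{ac7}.

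Condition \eqref{ac8} is nevertheless restrictive. A short index argument gives the following result, which applies to all $\Spin(7)$-structures, invariant or not, on the homogeneous spaces listed in \cite{ACFR}.

\begin{thm}\label{MainC}
If a compact, connected 8-manifold $M$ satisfies \eqref{ac8} with $\varepsilon=\sqrt{2/3}$, then $\hat A(M)\geq 1-b_1(M)$. Consequently, no compact, simply connected, homogeneous 8-manifold admits almost closed $\Spin(7)$-structures.
\end{thm}

Theorems \ref{MainA} and \ref{MainB} come from one local construction. The product of $\R^3$ with a two-centre Taub--NUT space is a circle fibration over $\C^3$ whose fibres shrink along two parallel special Lagrangian planes. A nearby special Lagrangian graph over a plane is governed by a harmonic function, and on flat $\R^3$ a harmonic function which is linear at infinity has no critical points. However, at an arbitrarily small $C^0$ cost, the metric induced on the plane can be changed by a large amount. For a suitable new metric, the harmonic function has two critical points. The two planes then cross twice, and we join them by two necks. The circle fibration which shrinks along the resulting submanifold has a new topology, and it is unchanged outside a compact set.

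Several ingredients are borrowed. The logarithmic cut-off in Lemma \ref{flex} is an instance of Gromov's local flexibility, see \cite{BH}. The harmonic function is produced by Calabi's method \cite{Cal}. The necks are those of Harvey--Lawson and Lawlor \cite{HL,Law}, and they are balanced as in \cite{JoySL}. The description of $\G_2$-manifolds as circle fibrations degenerating over special Lagrangians comes from physics \cite{AW}; see \cite{FHN} for the analysis without fixed points. The role of zeros of harmonic 1-forms in resolving $\G_2$-orbifolds is discussed in \cite{JK}. Finally, we place Taub--NUT regions in compact manifolds following \cite{Sen,Fos,SS}.

Section \ref{prel} fixes the notation and proves the flexibility lemma, and Section \ref{homog} proves Theorem \ref{MainC}. The local construction occupies Sections \ref{planes} and \ref{circle}. Theorems \ref{MainA} and \ref{MainB} are proved in Section \ref{proofs}. The harmonic function is constructed in Appendix \ref{app}.

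\section{Preliminaries}\label{prel}

For background on $\G_2$- and $\Spin(7)$-structures we refer to \cite{JoyB}, whose sign conventions we follow. Given 1-forms $e^1,e^2,e^3$, we write $\hat e^i=e^j\wedge e^k$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A form {\it vanishes on} a submanifold if its pull-back is zero.

\subsection{Model forms and the defect}
A tuple of forms on a vector space of dimension $4$, $6$, $7$ or $8$ is a {\it model} if, in some basis, it has the following expression. In dimension four it is the hyperk\"ahler triple $\kappa_i=e^0\wedge e^i+\hat e^i$. In dimension six, with complex coordinates $z_j=y_j+\mathrm{i}x_j$, it is the triple
\begin{equation}\label{su3}
\omega_0=\sum dy_i\wedge dx_i,\qquad
\rho_0=dy_{123}-\sum dy_i\wedge\hx_i,\qquad
\sigma_0=\sum dx_i\wedge\hy_i-dx_{123},
\end{equation}
so that $\rho_0+\mathrm{i}\sigma_0=dz_{123}$. In dimension seven it is the pair
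\begin{equation}\label{g2}
\varphi_0=\rho_0+e^0\wedge\omega_0,\qquad \psi_0=\star\varphi_0=\tfrac12\omega_0^2-e^0\wedge\sigma_0 ,
\end{equation}
and in dimension eight it is the Cayley form $dy_0\wedge\varphi_0+\psi_0$. A model determines the inner product for which such a basis is orthonormal.

\begin{definition}
The {\it defect} of a tuple $\alpha$, with the same degrees as the models, is the infimum of $|\alpha-\alpha'|_{\alpha'}$ over all models $\alpha'$. A tuple of differential forms has defect $<\eta$ if this holds at each point, and it is {\it closed} if all its components are closed.
\end{definition}

Having defect $<\eta$ is an open, $\Gl(n,\R)$-invariant condition. The models form one orbit with compact stabilizer, and this orbit has an equivariant tubular neighbourhood (cf.~\cite[\S10.3, \S10.5]{JoyB}). Hence a smooth tuple of sufficiently small defect $<\eta$ is $O(\eta)$-close to a smooth field of models, and it equals this field wherever its defect is zero. Throughout, the constants in $O(\eta)$ are universal. To prove \eqref{ac8} or \eqref{ac7}, it is therefore enough to find closed tuples of arbitrarily small defect.

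If $\kappa$ and $\kappa'$ are closed triples of defect $<\eta$ on two 4-manifolds, then the {\it product forms}
\begin{gather}
\varphi=dy_{123}-\sum dy_i\wedge\kappa_i,\qquad \psi=\tfrac12\kappa_1^2-\sum\hy_i\wedge\kappa_i, \label{prod7}\\
\Omega=\tfrac12\kappa_1^2+\tfrac12(\kappa_1')^2-\sum\kappa_i'\wedge\kappa_i \label{prod8}
\end{gather}
are closed and have defect $O(\eta)$. They are models if the triples are. For $\kappa'_i=dy_0\wedge dy_i+\hy_i$ we have $\Omega=dy_0\wedge\varphi+\psi$.

A 3-plane in $\C^3$ is {\it special Lagrangian} if $\omega_0$ and $\sigma_0$ vanish on it, and then $\rho_0$ restricts to a unit volume form \cite{HL}. On graphs $x=Ay$, these equations linearize to the skew part and the trace of $A$, so they are transverse on the Grassmannian. It follows that if $(\omega,\rho,\sigma)$ has small defect $<\eta$ and $\omega,\sigma$ vanish on a 3-plane, then this plane is $O(\eta)$-close to a special Lagrangian plane of the nearby model. In particular, $\rho$ orients it.

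\subsection{The Gibbons--Hawking ansatz}
Let $h$ be a harmonic function on an open subset of $\R^3$, and let $\theta$ be a connection on a principal $\R/2\pi\Z$-bundle with $d\theta=-\star dh$. For $\delta>0$, the forms
\begin{equation}\label{GH}
\kappa_i=\hx_i+\delta\,\varpi_i,\qquad \varpi_i=\theta\wedge dx_i+h\,\hx_i ,
\end{equation}
are closed. Where $V=1+\delta h$ is positive, they are a model triple, with orthonormal coframe $V^{-1/2}\delta\theta$, $V^{1/2}dx_i$ and volume form $\delta V\theta\wedge dx_{123}$. Over a pole $1/(2|x-p|)$ of $h$ they extend smoothly after adding one point, which is fixed by the circle action. The {\it two-centre Taub--NUT space} $N$ corresponds to
\[
h_N=\frac1{2|x|}+\frac1{2|x-(0,0,s)|},\qquad s>0 .
\]
As a manifold, $N$ does not depend on $\delta$.

\subsection{Changing a structure along a submanifold}

\begin{lemma}\label{flex}
Let $\alpha^0$ be a closed tuple of defect $<\eta$ on a manifold, let $\Sigma$ be a properly embedded submanifold with a tubular neighbourhood, and let $\alpha^1$ be a closed tuple defined near $\Sigma$. Assume that the values of $\alpha^0$ and $\alpha^1$ along $\Sigma$ are joined by a smooth path $a_u$, $u\in[0,1]$, of tuples of defect $<\eta$, whose pull-back to $\Sigma$ is independent of $u$. Assume also that $\alpha^1=\alpha^0$ and $a_u=a_0$ over the complement of a compact subset of $\Sigma$.

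Then there is a closed tuple $\alpha$ of defect $<\eta$ which equals $\alpha^1$ near $\Sigma$, and equals $\alpha^0$ outside an arbitrarily small neighbourhood of that compact subset.

Suppose moreover that $\Sigma$ is the origin of a vector space and that $\alpha^0,\alpha^1$ have constant coefficients. If a component of $a_u$ vanishes on some linear subspaces for all $u$, then so does the same component of $\alpha$.
\end{lemma}

\begin{proof}
Let $r$ be the radial function of the tubular neighbourhood. Extend $a_u-a_0$ to tuples $c_u$ near $\Sigma$, depending smoothly on $u$ and supported over the compact subset, with $c_0=0$ and $c_1=\alpha^1-\alpha^0$. Let $I$ be the radial homotopy operator. For every smooth form $c$ we have $Ic=O(r)$, and $c=dIc+Idc$ if $c$ vanishes on $\Sigma$. Thus $dIc_u=c_u+O(r)$ and $dIc_1=c_1$.

Since $\int_0^1 dr/r=\infty$, for every $r_1>0$ there is a smooth function $u(r)\in[0,1]$ which is $1$ near $r=0$, is $0$ for $r\geq r_1$, and satisfies $|ru'|\leq r_1$. Put
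\[
\alpha=\alpha^0+d\big((Ic_u)|_{u=u(r)}\big)=\alpha^0+c_{u(r)}+O(r)+O(|ru'|).
\]
On $\{r\leq r_1\}$, the values of $\alpha$ are $O(r_1)$-close to values of the path $a_u$. By openness and compactness, $\alpha$ has defect $<\eta$ when $r_1$ is small. For the last assertion, take $c_u$ with constant coefficients. The radial vector field is tangent to every linear subspace, so $Ic_u$ vanishes on any linear subspace on which $c_u$ does.
\end{proof}

\section{Almost closed structures on homogeneous spaces}\label{homog}

The argument in this section is the Stokes argument underlying the notion of taming in \cite{DS}, applied to the trivial line bundle.

\begin{proof}[Proof of Theorem \ref{MainC}]
The form $\Phi$ gives a splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$, and $\beta\wedge\beta\wedge\Phi=-|\beta|^2\vol$ for $\beta\in\Lambda^2_{21}$. Writing $\beta=\sum_{j=1}^4\lambda_je^{2j-1}\wedge e^{2j}$ in an orthonormal basis, we find
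\[
|\beta\wedge\beta|^2=4\sum_{i<j}\lambda_i^2\lambda_j^2\leq\tfrac32|\beta|^4 .
\]
Hence $\beta\wedge\beta\wedge\Omega<0$ for all non-zero $\beta\in\Lambda^2_{21}$.

Under the identifications $S^-\cong\Lambda^1$ and $S^+\cong\Lambda^0\oplus\Lambda^2_7$, the operator $a\mapsto(d^*a,\pi_7da)$ has the symbol of the Dirac operator, up to constant factors on the summands. Its index is therefore $-\hat A(M)$. If $\pi_7da=0$, then $\int_M da\wedge da\wedge\Omega=0$ forces $da=0$. So the kernel consists of the harmonic 1-forms. The cokernel contains the constants, and we obtain $-\hat A(M)\leq b_1(M)-1$.

A compact, simply connected, homogeneous space has $b_1=0$ and a metric of positive scalar curvature. Thus $\hat A=0$ by the Lichnerowicz theorem (see \cite{Bes}), and the inequality fails.
\end{proof}

\section{Joining two special Lagrangian planes}\label{planes}

We shall use the following fact, which is proved in Appendix \ref{app}.

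\begin{lemma}\label{harm}
On $\R^3$ there are a function $f$ and a Riemannian metric $g$ with $\det(g_{ij})=1$ such that:
\begin{enumerate}[1)]
\item $\sum\partial_j(g^{ij}\partial_if)=0$;
\item outside a compact set, $f=y_3$ and $g$ is the Euclidean metric;
\item $f$ has exactly two critical points $p_+$ and $p_-$, which are non-degenerate of index $1$ and $2$, respectively. Near them, $f$ is a quadratic polynomial and $g$ is constant.
\end{enumerate}
\end{lemma}

We fix $f$ and $g$ once and for all.

\begin{prop}\label{branes}
For every small $\eta>0$ there are $s>0$, a closed triple $(\omega,\rho,\sigma)$ of defect $<\eta$ on $\R^6$, and a properly embedded 3-manifold $L\subset\R^6$ such that:
\begin{enumerate}[1)]
\item $\omega$ and $\sigma$ vanish on $L$;
\item outside a compact set, the triple is \eqref{su3} and $L=\{x=0\}\cup\{x=(0,0,s)\}$;
\item $L$ consists of two copies of $\R^3$ joined by two necks $\Ss^2\times[0,1]$.
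\end{enumerate}
After rescaling $x$ by $1/s$, the submanifolds $L$ obtained for all values of $\eta$ lie in finitely many compactly supported isotopy classes.
\end{prop}

\begin{proof}
{\it Step 1: changing the metric of a plane.} For a metric $g$ of determinant one, put
\[
\rho_g=dy_{123}-\sum g_{ij}\,dy_i\wedge\hx_j,\qquad
\sigma_g=\sum g^{ij}dx_i\wedge\hy_j-dx_{123}.
\]
The triple $(\omega_0,\rho_g,\sigma_g)$ is the model \eqref{su3} in the coframe $g^{1/2}dy$, $g^{-1/2}dx$. Its pull-back to $L_1=\{x=0\}$ is $(0,dy_{123},0)$, whatever $g$ is. Let $E=\sum x_i\partial_{x_i}$. Along $L_1$, this triple agrees with the closed triple
\begin{equation}\label{inner}
\omega_0,\qquad dy_{123}+\tfrac12\,d\Big(\sum g_{ij}\,dy_i\wedge\iota_E\hx_j\Big),\qquad
d\Big(\sum x_i\,g^{ij}\,\hy_j\Big)-dx_{123}.
\end{equation}
Take for $g$ the metric of Lemma \ref{harm}, and apply Lemma \ref{flex} with the path given by the matrix powers $g^u$. We obtain a closed triple $(\omega,\rho,\sigma)$ of defect $<\eta$, which equals \eqref{su3} outside a compact set and equals \eqref{inner} for small $|x|$.

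\smallskip
{\it Step 2: the second sheet.} For small $s>0$, let $L_2=\{x_i=s\,\partial_if\}$. This graph is Lagrangian, it lies in the region where \eqref{inner} holds, and it meets $L_1$ transversely at $p_\pm$ and nowhere else. Let $Q=(\partial_i\partial_jf)$. The pull-back of $\sigma$ to $L_2$ is
\[
\Big(s\sum\partial_j(g^{ij}\partial_if)-s^3\det Q\Big)dy_{123}=-s^3\det Q\;dy_{123}.
\]
The cofactor matrix of a Hessian is divergence-free, so $\sum\partial_j\big((\cof Q)^{ij}\partial_if\big)=3\det Q$. Fix a cut-off function $\chi(x)$ equal to $1$ near $0$, and add to $\sigma$ the form
\[
\tfrac13s^2\,d\Big(\chi\sum x_i\,(\cof Q)^{ij}\,\hy_j\Big).
\]
It has compact support and size $O(s^2)$. For small $s$, the defect is still $<\eta$, and now $\omega$ and $\sigma$ vanish on both $L_1$ and $L_2$.

\smallskip
{\it Step 3: a normal form at the crossings.} Near $p=p_\pm$, the triple has constant coefficients and $L_1,L_2$ are planes. There $Q\neq0$ and $\tr(g^{-1}Q)=0$. By the implicit function theorem, there is a constant metric $g'=g+O(s^2)$ with
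\[
\det g'=1,\qquad \tr(g'^{-1}Q)=s^2\det Q .
\]
Both planes are special Lagrangian for the model $(\omega_0,\rho_{g'},\sigma_{g'})$. The segment from our triple to this model has defect $O(s^2)$. We now fix $s$ so that this is $<\eta$.

In suitable special unitary coordinates for the model, we have
\[
L_1=\R^3,\qquad L_2=\diag(e^{\mathrm{i}\vartheta_1},e^{\mathrm{i}\vartheta_2},e^{\mathrm{i}\vartheta_3})\,\R^3 .
\]
The angles are small, their sum is zero, and their signs are those of the eigenvalues of $Q$. We may order them so that the signs at $p_\pm$ are $\pm(+,+,-)$. Let $\vartheta(u)$ be the segment from $\vartheta$ to $\pm(\frac\pi3,\frac\pi3,-\frac{2\pi}3)$. Along it, $0<|\vartheta_j(u)|<\pi$ and $\sum\vartheta_j(u)=0$. Let $T_u$ be the real linear automorphism of $\C^3$ which, in the $j$-th factor, fixes $1$ and sends $e^{\mathrm{i}\vartheta_j}$ to $e^{\mathrm{i}\vartheta_j(u)}$. The pull-backs of the model by $T_u$ form a path of models for which $L_1$ and $L_2$ remain special Lagrangian.

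Apply Lemma \ref{flex} at $p_\pm$ to the concatenation of the two paths. The forms $\omega$ and $\sigma$ still vanish on $L_1$ and $L_2$. In addition, on a ball $\{|w|\leq 2r_0\}$ in linear coordinates $w\in\C^3$ centred at $p_\pm$, the triple is now standard and
\[
L_1=\R^3,\qquad L_2=e^{\pm\mathrm{i}\pi/3}\R^3 .
\]

\smallskip
{\it Step 4: the necks.} For a curve $c\subset\C\setminus\{0\}$, the map $c\times\Ss^2\to\C^3$, $(\zeta,v)\mapsto\zeta v$, is Lagrangian, and it pulls $dw_{123}$ back to
\begin{equation}\label{neck}
\tfrac13\,d(\zeta^3)\wedge\vol_{\Ss^2}.
\end{equation}
For small $t>0$, choose an embedded curve $c_+$ in the sector $0\leq\arg\zeta\leq\pi/3$ as follows. It is given by $\operatorname{Im}\zeta^3=t^3$ for $|\zeta|\leq r_0/2$, it equals the two boundary rays for $|\zeta|\geq r_0$, and in between it is $O(t^3)$-close to these rays with all derivatives. Let $c_-$ be its complex conjugate. Near $p_\pm$, replace $L_1\cup L_2$ by the image of $c_\pm\times\Ss^2$. This gives an embedded submanifold $L$ on which $\omega$ vanishes.

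The pull-back of $\sigma$ to $L$ is $O(t^3)$ with all derivatives. It is supported in four annuli, two on each sheet. Orient each sheet by $\rho$. By \eqref{neck}, this orients $c_\pm$ by increasing $\operatorname{Re}\zeta^3$, that is, from $L_2$ to $L_1$. The integral of $\sigma$ over the annulus near $p_\pm$ is then $\mp\frac{4\pi}3t^3$ on the first sheet and $\pm\frac{4\pi}3t^3$ on the second. So the two contributions cancel on each sheet.

Each sheet, with the two balls $\{|w|\leq r_0/4\}$ removed, is connected. Hence the pull-back of $\sigma$ equals $d\tau$, where $\tau$ is supported in a fixed compact part of these punctured sheets and $\|\tau\|_{C^1}=O(t^3)$. As $t\to0$, these parts converge smoothly to disjoint compact pieces of $L_1$ and $L_2$. Using fixed tubular neighbourhoods of the pieces, extend $\tau$ to a compactly supported 2-form $\tilde\tau$ on $\R^6$ with $\|\tilde\tau\|_{C^1}=O(t^3)$. For small $t$, the triple $(\omega,\rho,\sigma-d\tilde\tau)$ satisfies all the requirements.

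Finally, rescaling $x$ makes $L_1\cup L_2$ independent of $\eta$. The surgery at $p_\pm$ is determined up to isotopy by the connected component of $w$ among the linear coordinates which put the two planes in the given position. This set is a copy of $\Gl(3,\R)\times\Gl(3,\R)$, and it has finitely many components.
\end{proof}

\section{Circle fibrations with small fibres}\label{circle}

\subsection{The local modification}

\begin{prop}\label{local}
Let $s$ and $L$ be given by Proposition \ref{branes}. There is a 7-manifold $W$ with a semi-free circle action, with quotient map $\pi:W\to\R^6$ and fixed set $L$, and there is $R>s$, such that the following holds. For every sufficiently small $\delta>0$, the manifold $W$ carries a closed pair $(\varphi_\delta,\psi_\delta)$ of defect $O(\eta)$. Outside a compact subset of $\pi^{-1}\{|x|<R,\ |y|<R\}$, it coincides with $N\times\R^3$ endowed with the product pair given by \eqref{prod7} and \eqref{GH}.
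\end{prop}

\begin{proof}
{\it Step 1: a normal form near $L$.} Along $L$, take the smooth field of models near $(\omega,\rho,\sigma)$. By Section \ref{prel}, we can correct it by linear maps $O(\eta)$-close to the identity so that $TL$ is special Lagrangian, with volume form $\rho|_L$. No correction is needed on the ends.

The oriented 3-manifold $L$ is parallelizable and $\pi_2(\SO(3))=0$. So $L$ has an oriented orthonormal coframe $e^i$ which equals $dy_i$ on both ends. Choose a tubular neighbourhood $L\times B^3$ such that the model along $L$ is \eqref{su3}, with $e^i$ in place of $dy_i$. We denote the normal coordinates again by $x_i$. On the ends, we take them to be the ambient coordinates, translated on the second sheet. Apply Lemma \ref{flex} to the segment joining our triple to this model. We may then assume that the triple has defect $O(\eta)$ and that, near $L$,
\begin{equation}\label{nearL}
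\omega=-d\Big(\sum x_ie^i\Big),\quad
\rho=e^{123}+\tfrac12d\Big(\sum e^i\wedge\iota_E\hx_i\Big),\quad
\sigma=d\Big(\sum x_i\hat e^i\Big)-dx_{123}.
\end{equation}
In this neighbourhood we write
\[
r=|x|,\qquad h=\frac1{2r},\qquad \nu=\iota_Edx_{123},\qquad F_0=-\star dh=\frac{\nu}{2r^3}.
\]

\smallskip
{\it Step 2: the manifold $W$.} Near the ends of $L$, the form $-\star dh_N-F_0$ is smooth. By a partition of unity, there is a 2-form $F$ on $\R^6\setminus L$ which equals $-\star dh_N$ outside a compact set, and such that $F_1=F-F_0$ is smooth across $L$. Then $dF$ extends to a smooth closed form with compact support. Since $H^3_c(\R^6)=0$, we may correct $F$ so that it is closed.

As $L$ is connected, $H_2(\R^6\setminus L,\Z)$ is generated by a linking sphere, on which $F$ has period $2\pi$. So $F=d\theta$ for a connection $\theta$ on a circle bundle over $\R^6\setminus L$. The complement of $L$ and a large ball is simply connected. There we can identify the bundle and its connection with those of $N\times\R^3$.

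Locally near $L$, the bundle is the pull-back of the Hopf bundle $\R^4\setminus\{0\}\to\R^3\setminus\{0\}$, and we can arrange that $\theta$ differs from the Hopf connection $\theta_0$ by a smooth 1-form on the base. Two such identifications differ by a gauge transformation which is smooth across $L$. Adding the origin of $\R^4$ therefore gives a smooth manifold $W$ and a smooth map $\pi$. We omit $\pi^*$ from the notation, and we call a form {\it basic} if it is pulled back from a smooth form on an open subset of $\R^6$.

\smallskip
{\it Step 3: three closed forms.} We look for the pair in the form
\begin{equation}\label{ansatz}
\varphi_\delta=\rho+\delta\,\Xi_1,\qquad \psi_\delta=\tfrac12\omega^2+\delta\,\Xi_2+\delta^2\,\Xi_3 ,
\end{equation}
where the $\Xi_a$ are closed forms on $W$ independent of $\delta$. The product pair on $N\times\R^3$ has this form, with
\[
\Xi_1^\infty=\theta\wedge\omega_0-h_N\sum dy_i\wedge\hx_i,\quad
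\Xi_2^\infty=-\theta\wedge\sigma_0-h_N\sum\hy_i\wedge\hx_i,\quad
\Xi_3^\infty=h_N\,\theta\wedge dx_{123}.
\]
Near $L$, put
\[
\varpi_i=\theta\wedge dx_i+h\,\hx_i,\qquad a_i=-x_i\theta+h\,\iota_E\hx_i,
\qquad\text{so that}\qquad da_i=\varpi_i-x_iF_1 .
\]
The forms $\varpi_i$, $a_i$, $\theta\wedge\hx_i$, $h\nu$ and $h\theta\wedge\nu$ are smooth on $W$. Indeed, for $\theta=\theta_0$ the $\varpi_i$ are the flat triple of $\R^4$, with volume form $h\theta_0\wedge dx_{123}$, and $E$ lifts to half the Euler field. We then have $a_i=\iota_E\varpi_i$ and $\theta_0\wedge\hx_i=\varpi_j\wedge dx_k$. Up to sign, $h\theta_0\wedge\nu$ and $h\nu$ are obtained from the volume form by contracting with $E$ and then with the generator $\xi$ of the action. Adding a basic form to $\theta_0$ preserves smoothness.

Define exact forms near $L$ by
\[
\Xi_1^L=d\Big(\sum e^i\wedge a_i\Big),\qquad
\Xi_2^L=-d\Big(\sum\hat e^i\wedge a_i+\tfrac13\theta\wedge\nu\Big).
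\]
Since $d\nu=3\,dx_{123}$ and $F_0\wedge\nu=0$, modulo basic forms we have
\begin{equation}\label{expand}
\begin{aligned}
\Xi_1^L&\equiv-\sum e^i\wedge\varpi_i+\sum de^i\wedge a_i,\\
\Xi_2^L&\equiv\theta\wedge dx_{123}-\sum\hat e^i\wedge\varpi_i-\sum d\hat e^i\wedge a_i .
\end{aligned}
\end{equation}
In particular, $\Xi_a^L-\Xi_a^\infty$ is basic near the ends of $L$, for $a=1,2$. Cartan's formula and \eqref{nearL} give $\iota_\xi\Xi_1^L=\omega$ and $\iota_\xi\Xi_2^L=-\sigma$.

Consider $\Xi_1^L$ near $L$, the form $\theta\wedge\omega$ on $W\setminus L$, and $\Xi_1^\infty$ outside a compact set. Their differences and their exterior derivatives are basic. Patch them by a partition of unity on $\R^6$, keeping $\Xi_1^\infty$ at infinity. The derivative of the result is a closed, compactly supported 4-form on $\R^6$. As $H^4_c(\R^6)=0$, we can subtract a compactly supported primitive. This gives a closed form $\Xi_1$, which equals $\Xi_1^\infty$ outside a compact set and differs from each of the three forms by a basic form. In the same way, since $H^5_c(\R^6)=0$, we obtain $\Xi_2$ from $\Xi_2^L$, $-\theta\wedge\sigma$ and $\Xi_2^\infty$.

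For the third form, note that $d(h\nu)=2h\,dx_{123}$. By a partition of unity, choose a 2-form $m$ on $\R^6\setminus L$ with two properties. Outside a compact set, it is the sum of the forms $h\nu$ centred at the two poles of $h_N$. Near $L$, it equals $h\nu+m_1$, where $m_1$ is a combination of the $\hx_i$ with smooth coefficients. Then $\Xi_3=-\frac12d(\theta\wedge m)$ is smooth on $W$, and it equals $\Xi_3^\infty$ outside a compact set. Near $L$ we have $F_0\wedge m=0$, and so
\begin{equation}\label{expand3}
\Xi_3=h\,\theta\wedge dx_{123}+\tfrac12\theta\wedge dm_1-\tfrac12F_1\wedge m .
\end{equation}
Thus \eqref{ansatz} is closed, and it equals the product pair outside a compact set independent of $\delta$. This determines $R$.

\smallskip
{\it Step 4: the defect.} We work over this compact set. The constants in $O(r)$ and $O(\delta)$ may depend on all previous choices, but not on $\delta$.

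Near $L$, let $V=1+\delta h$ and take norms with respect to the coframe $e^i$, $V^{1/2}dx_i$, $V^{-1/2}\delta\theta$. Its model pair is
\[
e^{123}-\sum e^i\wedge(\hx_i+\delta\varpi_i),\qquad
(\delta+\delta^2h)\,\theta\wedge dx_{123}-\sum\hat e^i\wedge(\hx_i+\delta\varpi_i).
\]
Since $V\geq1$, basic forms are bounded uniformly in $\delta$, and \eqref{nearL} gives
\[
\rho=e^{123}-\sum e^i\wedge\hx_i+O(r),\qquad \tfrac12\omega^2=-\sum\hat e^i\wedge\hx_i+O(r).
\]
Next, $|\delta\theta|=V^{1/2}$ and $rV^{1/2}\leq r+\delta$, so $\delta a_i=O(r+\delta)$. The form $m$ is bounded. Each term of $dm_1$ contains two factors $dx_i$, of norm $V^{-1/2}$, so $\delta^2\theta\wedge dm_1=O(\delta)$. By \eqref{expand} and \eqref{expand3}, the pair \eqref{ansatz} differs from the model by $O(r+\delta)$. The model extends smoothly over $L$, as the Taub--NUT triple does, so this also holds on $L$. Fix $r_2>0$ such that the defect is $<\eta$ for $r\leq r_2$ and all small $\delta$.

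On the rest of the compact set, $\Xi_1-\theta\wedge\omega$ and $\Xi_2+\theta\wedge\sigma$ are basic. With respect to the sum of a fixed metric on the base and $\delta^2\theta^2$, we get
\[
\varphi_\delta=\rho+\delta\theta\wedge\omega+O(\delta),\qquad
\psi_\delta=\tfrac12\omega^2-\delta\theta\wedge\sigma+O(\delta).
\]
Comparing with \eqref{g2} for $e^0=\delta\theta$, we see that the defect there is $O(\eta)+O(\delta)$.
\end{proof}

\begin{remark}\label{finite}
Up to diffeomorphism relative to its end, $W$ depends only on the isotopy class of $L$. Indeed, the circle bundle over $\R^6\setminus L$ is determined by its degree on a linking sphere. Its identification at infinity is unique up to homotopy, since that region is simply connected. The part over a tubular neighbourhood of $L$ is the 4-disc bundle of the spin$^c$ structure which the circle bundle defines on the normal bundle. By Proposition \ref{branes}, only finitely many manifolds $W$ occur as $\eta$ varies.
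\end{remark}

\subsection{A Taub--NUT region with a flat end}
Let $D=\{|x|\leq R\}\subset N$. This is a disc bundle over a 2-sphere of self-intersection $-2$. The next lemma is the approximate form of Sen's description of the $D_2$ gravitational instanton \cite{Sen,Fos,SS}.

We use the following properties of the Atiyah--Hitchin manifold \cite{AH}; see also \cite[\S3]{Fos}. It is hyperk\"ahler and retracts onto $\mathbb{RP}^2$. Its end is the quotient of the Gibbons--Hawking space with $h=-2/|x|$ and $\delta=1$ by an involution which covers $x\mapsto-x$ and reverses $\theta$. On this end, its triple differs from \eqref{GH} by exponentially decaying terms. The circle fibre generates its fundamental group.

\begin{lemma}\label{sen}
There is a simply connected 4-manifold $Z\supset D$ of Euler characteristic $3$, whose end is $(\{|x|>11R\}\times\Ss^1)/\pm1$, with the following property. It carries closed triples, whose defect tends to zero with $\delta$, which equal the triple of $N$ on $D$ and the flat triple with circle of length $2\pi\delta$ on the end.
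\end{lemma}

\begin{proof}
Let $p=(5R,0,0)$ and apply \eqref{GH} to the even function
\[
\tilde h(x)=-\frac2{|x|}+h_N(x-p)+h_N(-x-p),\qquad |x|\geq R .
\]
The map $x\mapsto-x$ lifts to a map $j$ which reverses $\theta$ and preserves the triple. The total charge is zero. So on the shell $10R\leq|x|\leq11R$ we can trivialize the bundle with $\theta=dx_0+b$, where $b$ is basic and $j^*b=-b$, and with $j(x_0,x)=(-x_0,-x)$. In particular, $j$ is a free involution.

On this shell, the closed basic forms $\varpi_i-dx_0\wedge dx_i$ are $j$-invariant. Hence they have zero flux through the sphere, and they have invariant basic primitives independent of $\delta$. Cutting these off makes the triple flat for $|x|\geq11R$, at a cost $O(\delta)$.

On $|x-p|\leq2R$, the function $\tilde h-h_N(\,\cdot-p)$ is smooth. So the corresponding forms $\varpi_i$ differ by exact basic forms. Again at a cost $O(\delta)$, we make the triple equal to that of $N$ on $|x-p|\leq R$, and symmetrically near $-p$. Likewise, we replace $\tilde h$ by $-2/|x|$ on $R\leq|x|\leq2R$.

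Divide by $j$ and glue in the Atiyah--Hitchin manifold, scaled by $\delta$. On the last shell, the two triples differ by closed forms which are exponentially small in $1/\delta$. Integrating from infinity gives exponentially small primitives, and we cut these off.

The resulting manifold $Z$ has Euler characteristic $1+2$, from $\mathbb{RP}^2$ and the two fixed points. Its Gibbons--Hawking part has fundamental group $\Z_2$, generated by a loop in the gluing region. So $\pi_1(Z)$ is generated by the fundamental group of the Atiyah--Hitchin part, that is, by the circle fibre. This fibre contracts at a fixed point.
\end{proof}

\section{Proof of Theorems \ref{MainA} and \ref{MainB}}\label{proofs}

\subsection{The initial manifolds}
On the torus $T^7=\R^7/\Z^7$, consider the involutions
\begin{align*}
\gamma_1(u)&=(u_1,u_2,u_3,-u_4,-u_5,-u_6,-u_7),\\
\gamma_2(u)&=(u_1,-u_2,-u_3,u_4,u_5,\tfrac12-u_6,-u_7),\\
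\gamma_3(u)&=(-u_1,u_2,-u_3,u_4,\tfrac12-u_5,u_6,\tfrac12-u_7),
\end{align*}
and on $T^8$ the involutions
\begin{align*}
\gamma'_1(u)&=(-u_1,-u_2,-u_3,-u_4,u_5,u_6,u_7,u_8),\\
\gamma'_2(u)&=(u_1,u_2,u_3,u_4,-u_5,-u_6,-u_7,-u_8),\\
\gamma'_3(u)&=(\tfrac12-u_1,\tfrac12-u_2,u_3,u_4,\tfrac12-u_5,\tfrac12-u_6,u_7,u_8),\\
\gamma'_4(u)&=(-u_1,u_2,\tfrac12-u_3,u_4,\tfrac12-u_5,u_6,\tfrac12-u_7,u_8).
\end{align*}
We use the four flat orbifolds in Table \ref{Table1}. The second and the fourth are Joyce's first examples \cite{Joy7,Joy8}, see \cite[\S12.2, \S14.2]{JoyB}. In all four, the singularities are modelled on $\R^{n-4}\times\C^2/\pm1$ or on $\C^2/\pm1\times\C^2/\pm1$, where $n$ is the dimension. They are resolved by replacing each factor $\C^2/\pm1$ by an Eguchi--Hanson space. Cut off the triple of this space so that it is flat outside a small ball, and use \eqref{prod7} and \eqref{prod8}. This gives closed tuples on the resolution whose defect tends to zero with the Eguchi--Hanson scale. The invariants of the resolutions are well known, and they are recorded in the table.

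\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|l|l|c|c|c|c|}
\hline
 & orbifold & resolution & $\pi_1$ & $b_2$ & $b_3$ & $\hat A$\\ \hline
(1) & $T^7/\langle\gamma_1\rangle$ & $T^3\times K3$ & $\Z^3$ & 25 & 67 & --\\
(2) & $T^7/\langle\gamma_1,\gamma_2,\gamma_3\rangle$ & Joyce's $\G_2$-manifold & $1$ & 12 & 43 & --\\
(3) & $T^8/\langle\gamma'_1,\gamma'_2\rangle$ & $K3\times K3$ & $1$ & 44 & 0 & 4\\
(4) & $T^8/\langle\gamma'_1,\dots,\gamma'_4\rangle$ & Joyce's $\Spin(7)$-manifold & $1$ & 12 & 16 & 1\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The four orbifolds and their resolutions.}\label{Table1}
\end{table}

Fix $k\geq1$ and a small $\eta>0$. Take $s$ and $R$ from Proposition \ref{local}. Then take $\delta$ so small that this proposition applies and the triple on $Z$ has defect $<\eta$. Give the $u_4$-circle length $2\pi\delta$, and give all the other coordinate circles a length much larger than $kR$.

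Let $B'$ be a ball of radius $12R$ about the origin, in the coordinates $(u_5,u_6,u_7)$ if $n=7$ and $(u_1,u_2,u_3)$ if $n=8$. The group elements outside $\langle\gamma_1\rangle$, respectively $\langle\gamma_1',\gamma_2'\rangle$, move $B'$ off itself. So the orbifold contains the open set
\[
(B'\times\Ss^1)/\pm1\;\times\;T^3,\qquad\text{respectively}\qquad (B'\times\Ss^1)/\pm1\;\times\;T^4/\pm1 .
\]
The usual resolution replaces the first factor by a simply connected manifold $Z'$ with $b_2=2$. We use $Z$ instead, and we resolve all the other singularities as before, at a sufficiently small scale. We obtain a manifold $M_0$ with a closed tuple of defect $O(\eta)$. It contains $Z\times Y$, where $Y$ is $T^3$ or a Kummer surface and $Z$ is truncated at $|x|=12R$.

\begin{lemma}\label{M0}
The manifold $M_0$ has the invariants listed in Table \ref{Table1}.
\end{lemma}

\begin{proof}
Both $Z$ and $Z'$ are simply connected with Euler characteristic $3$, and their common boundary is a rational homology sphere. By the van Kampen theorem and the Mayer--Vietoris sequence, replacing $Z'\times Y$ by $Z\times Y$ changes neither $\pi_1$ nor the Betti numbers.

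Replacing $Z'$ by $Z$ in a Kummer surface gives a 4-manifold $S$ with Euler characteristic $24$. The triple trivializes its bundle $\Lambda^2_+$, so $2\chi(S)+3\operatorname{sign}(S)=0$ and $\operatorname{sign}(S)=-16$. Thus $Z\cup-Z'$ has signature zero, and it bounds. The oriented bordism classes of $M_0$ and of the usual resolution differ by $(Z\cup-Z')\times Y$, so they are equal.
\end{proof}

\subsection{The modified manifolds}
Let $B\subset\R^3$ be a ball of radius $4kR$. If $n=7$, then $M_0$ contains $D\times B$ with the product pair. If $n=8$, the flat part of $Y$ contains a product $\Ss^1\times B$ around the circle $u_5=u_6=u_7=\frac14$. Then $M_0$ contains $\Ss^1\times D\times B$, with the form $dy_0\wedge\varphi+\psi$.

Perform the modification of Proposition \ref{local} over $k$ disjoint balls of radius $R$ in $B$. This turns $D\times B$ into a compact manifold $W_k$ with the same boundary, and it leaves the pair unchanged near the boundary. Let $M_k$ be obtained from $M_0$ by replacing $D\times B$ with $W_k$, respectively $\Ss^1\times D\times B$ with $\Ss^1\times W_k$. By construction, $M_k$ carries a closed tuple of defect $O(\eta)$.

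The lengths and scales used to build $M_0$ do not affect its diffeomorphism type, nor the isotopy class of the region which is replaced. By Remark \ref{finite}, for fixed $k$ only finitely many diffeomorphism types $M_k$ occur as $\eta$ varies. One of them occurs for a sequence $\eta\to0$, and from now on $M_k$ denotes this manifold. It satisfies \eqref{ac7}, respectively \eqref{ac8}, for every $\varepsilon>0$.

\begin{lemma}\label{topology}
The manifold $W_k$ is simply connected, with $b_2(W_k)=0$ and $b_3(W_k)=2k-1$. Moreover,
\[
\pi_1(M_k)\cong\pi_1(M_0),\qquad b_2(M_k)=b_2(M_0)-1,\qquad b_3(M_k)=b_3(M_0)+2k-1,
\]
and $\hat A(M_k)=\hat A(M_0)$ if $n=8$.
\end{lemma}

\begin{proof}
We use real coefficients. The orbit space $P$ of $W_k$ is a 6-ball. The fixed set $L'$ consists of two 3-balls joined by $2k$ necks, so it is connected and $b_1(L')=2k-1$. The group $\pi_1(W_k)$ is generated by an orbit, which contracts to a fixed point. The Leray spectral sequence of $W_k\to P$ gives the exact sequence
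\[
H^j(P)\to H^j(W_k)\to H^{j-1}(P,L')\to H^{j+1}(P).
\]
Thus $H^j(W_k)\cong\tilde H^{j-2}(L')$ for $j\geq2$, which proves the first assertion.

The boundary $\partial W_k=\partial(D\times B)$ is an $\Ss^4$-bundle over the core sphere $\Sigma$ of $D$. It is simply connected, with $H_2=\R[\Sigma]$ and $H_3=0$. By the van Kampen theorem, the replacement does not change $\pi_1$.

Let $M'$ be the complement in $M_0$ of the replaced region. The core of this region has codimension five, so $H_j(M')\cong H_j(M_0)$ for $j\leq3$. The class $[\Sigma]$ is non-zero in $M_0$, since its intersection number with $\Sigma\times Y$ is $\pm2$. It is zero in $W_k$. For $n=7$, the Mayer--Vietoris sequence now gives
\[
H_2(M_k)\cong H_2(M_0)/\R[\Sigma],\qquad H_3(M_k)\cong H_3(M_0)\oplus H_3(W_k).
\]
For $n=8$, the boundary has two further classes in degrees at most three. The class $[\Ss^1]$ is non-zero in $\Ss^1\times W_k$. The class $[\Ss^1\times\Sigma]$ is zero in $\Ss^1\times W_k$, and it is zero in $M_0$ because $Y$ is simply connected. Hence the same isomorphisms hold.

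Finally, for $n=8$ the oriented bordism classes of $M_k$ and $M_0$ differ by the product of $\Ss^1$ with a closed 7-manifold, which bounds.
\end{proof}

Lemmas \ref{M0} and \ref{topology} give the invariants stated in the two theorems. Rows (3) and (4) of Table \ref{Table1} correspond to Theorem \ref{MainA}, and rows (1) and (2) to Theorem \ref{MainB}. Since torsion-free structures are Ricci-flat, the following result completes both proofs.

\begin{prop}
In cases {\rm(1)} and {\rm(3)}, the manifold $M_k$ has no metric of non-negative scalar curvature.
\end{prop}

\begin{proof}
In both cases $M_k$ is spin. Suppose that it has such a metric.

In case (3) we have $\hat A=4$. By the Lichnerowicz formula, the metric has a parallel positive spinor, so it comes from a torsion-free $\Spin(7)$-structure. On a compact, simply connected manifold, such a structure has $\hat A=4$ only if its holonomy is $\SU(2)\times\SU(2)$ \cite[Thm.~10.6.1]{JoyB}. By the de Rham theorem, $M_k$ is then a product of two $K3$ surfaces. This contradicts $b_3(M_k)=2k-1>0$.

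In case (1), the projection $M_0=S\times T^3\to T^3$ induces a map $M_k\to T^3$ which still has $S$ as a regular fibre, and $\hat A(S)=2$. By Gromov and Lawson \cite{GL}, a compact spin manifold with a map of non-zero $\hat A$-degree to a torus has no metric of positive scalar curvature, and its metrics of non-negative scalar curvature are Ricci-flat. By the splitting theorem \cite{CG}, the universal cover of $M_k$ is then the product of a Euclidean space and a compact manifold. So it has finite-dimensional homology. On the other hand, it contains infinitely many disjoint copies of $W_k$. Since $H_3(\partial W_k)=0$, the direct sum of their third homology groups injects into that of the cover. This is a contradiction.
\end{proof}

\begin{remark}
As $\eta\to0$, the length of the circle fibres tends to zero relative to the diameter. We do not know whether examples as in Theorem \ref{MainA}\,a) exist with a bounded diameter and with a uniform lower bound on the volume ratios of small balls.
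\end{remark}

\appendix

\section{A harmonic function with two critical points}\label{app}

Here we prove Lemma \ref{harm}, by a compactly supported version of Calabi's argument \cite{Cal}.

By \cite[Lemma 8.2]{Mil}, there is a Morse function $f$ on $\R^3$ which equals $y_3$ outside a compact set and has exactly two critical points $p_\pm$, of indices $1$ and $2$. After a $C^2$-small change, it is quadratic near them. Its Hessians there are indefinite, so they are trace-free for suitable constant metrics $g_\pm$ of determinant one. We first construct a closed 2-form $\mu$ such that
\begin{equation}\label{mu}
\mu=\star_{g_\pm}df\ \text{ near }p_\pm,\qquad \mu=dy_{12}\ \text{ at infinity},\qquad df\wedge\mu>0\ \text{ on }\R^3\setminus\{p_\pm\}.
\end{equation}
Cutting off local primitives gives a closed form $\mu_0$ with the first two properties. The set $K$ of regular points of $f$ at which $df\wedge\mu_0\leq0$ is compact.

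Every $q\in K$ lies on a properly embedded line along which $df>0$, and which is parallel to the $y_3$-axis outside a compact set. Indeed, the stable and unstable manifolds of $p_\pm$ for the Euclidean gradient have positive codimension. So there is a short increasing arc through $q$ whose ends can be continued to infinity by gradient lines, and we round off the corners. A thin tube about this line has oriented coordinates $(f,v_1,v_2)$, where $(v_1,v_2)$ is a translate of $(y_1,y_2)$ on each end. For a bump function $b\geq0$, the form $\mu_q=b(v)\,dv_{12}$ is closed and vanishes near $p_\pm$. It satisfies $df\wedge\mu_q\geq0$, with strict inequality at $q$. By compactness, a finite positive combination $\mu'$ of these forms satisfies $df\wedge(\mu_0+\mu')>0$ away from $p_\pm$.

It remains to restore the second property. For $\pm y_3$ large, $\mu'=b_\pm(y_1,y_2)\,dy_{12}$, where the functions $b_\pm\geq0$ have compact support and the same integral. Choose a compactly supported function $b_0(y_1,y_2)$ with this integral and with $0\leq b_0\leq\frac12$. Take its support so far from the origin that $f=y_3$ and $\mu_0=dy_{12}$ on all vertical lines through it. Then $\mu_0+\mu'-b_0\,dy_{12}$ still has the first and third properties. For $\pm y_3$ large, it equals $dy_{12}+d\beta_\pm$, where $\beta_\pm$ is a compactly supported 1-form on $\R^2$ with $d\beta_\pm=(b_\pm-b_0)\,dy_{12}$. Replace $\beta_\pm$ by $\chi(y_3)\beta_\pm$, where the cut-off function $0\leq\chi\leq1$ vanishes for larger $|y_3|$. Since
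\[
dy_3\wedge\big(dy_{12}+d(\chi\beta_\pm)\big)=\big(1+\chi\,(b_\pm-b_0)\big)dy_{123}>0,
\]
the resulting form $\mu$ satisfies \eqref{mu}.

Write $\mu=\iota_Xdy_{123}$. Then $X$ is divergence-free, and $df(X)>0$ away from $p_\pm$. The condition $g(X,\cdot)=df$ on a metric is convex and can be satisfied locally. It holds for $g_\pm$ near $p_\pm$, and for the Euclidean metric at infinity. A partition of unity gives a global solution which agrees with these metrics in those regions. Rescaling it on $\ker df$, which is orthogonal to $X$, we achieve $\det(g_{ij})=1$ without changing it near $p_\pm$ or at infinity. Then $\sum_ig^{ij}\partial_if=X^j$, and the lemma follows. \qed

\end{document}
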